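\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{On the absence of percolation in lilypond models with flat grains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Poisson lilypond models in $\R^d$ whose grains are convex sets of dimension less than $d$, each growing until its front meets another grain. For discs we prove that all clusters are finite, whatever the distribution of their dimensions and directions. The case of isotropic discs of codimension one solves a problem of Daley. For general flat convex grains of bounded speed we give a necessary and sufficient condition for the absence of percolation. Under a transversality assumption, which holds in Daley's model, the size and the diameter of the typical cluster have exponentially decaying tails.
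\end{abstract}

\maketitle

\section{Introduction}

In a lilypond model, grains grow simultaneously from the points of a homogeneous Poisson process and are stopped by collisions. H\"aggstr\"om and Meester~\cite{HM} showed that growing balls form only finite clusters. This was extended to other point processes and to full-dimensional convex grains in~\cite{DL,EL}, and sub-exponential tail bounds for the clusters of balls were obtained in~\cite{LP}. These results rest on the fact that a full-dimensional grain is never stopped by a grain that outlives it. Flat grains behave differently, since a grain that is hit away from its front keeps growing.

Daley, Ebert and Last~\cite[Conjecture 7.1]{DEL} conjectured that line segments in the plane nevertheless do not percolate. Hirsch~\cite{H} proved this for one-sided segments in the four axis directions. Coupier, Dereudre and Le Stum~\cite{CDL} gave a criterion for Poisson graphs of out-degree one, consisting of a loop assumption and a shield assumption. They verified it for isotropic one-sided segments in the plane, and noted that their strategy also applies to two-sided ones. Unbounded speeds were treated in~\cite{CDL2}, and Coupier, Dereudre and Gou\'er\'e~\cite{CDG} covered general planar paths under a second moment condition and a loop condition. In higher dimensions, Daley asked about isotropic discs of codimension one, see~\cite[Section 6]{H}. We are not aware of earlier results on this problem.

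We solve it in every dimension. In fact, discs never percolate, whatever the distribution of the proper subspaces in which they grow. For arbitrary flat convex shapes of bounded speed, a class that contains the model of~\cite{H}, we show that percolation occurs only if some shapes cannot belong to any finite system in which all grains stop. For the models of Daley and of Hirsch, and many others, we also prove exponential decay of the cluster size, a quantity whose study was suggested in~\cite{CDL}.

We use two ideas from the planar theory. From~\cite{H} we take the device of stopping a grain by a tiny cycle. From~\cite{CDL} we take the principle that a path cannot offer infinitely many opportunities of uniformly bounded cost for inserting such a cycle. Two obstacles have to be overcome in order to apply them.

First, a disc can be stopped by the rim of another one. Stopping a grain earlier, by however little, may therefore set other grains free and destroy the path under consideration. We show that these changes travel only along chains of increasing contact times, and we move backwards along the path until we find a grain that cannot affect its predecessors.

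Second, large cubes need not act as shields. For instance, mix horizontal discs in $\R^3$ with segments of random slope. A nearly horizontal segment can cross an arbitrarily large cube, and the lengths can have arbitrarily heavy tails. We therefore give up Euclidean blocks. In the spirit of the augmented model of~\cite{CDG}, we enclose every grain in a larger set that is easier to control, and we work in the intersection graph of these sets. A volume inequality for flat convex sets bounds the mean degrees in this graph. The sizes of the enclosing sets are strongly correlated, but after adding suitable independent edges they behave like independent variables along induced paths.

Section~\ref{defSec} defines the model and states the results. Section~\ref{auxSec} reduces the problem to forward percolation and states four auxiliary propositions. From these we deduce the absence of forward percolation in Section~\ref{forSec}, before proving them in Section~\ref{proofSec}. Exponential decay is established in Section~\ref{expSec}, and Section~\ref{extSec} discusses the hypotheses.

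\section{Model definition and statement of main results}
\label{defSec}

Let $d\ge2$. We write $o$ for the origin, $B(\xi,t)$ for the closed ball, $|A|$ for the volume of $A\subset\R^d$, and $A\pm A'=\{p\pm p':p\in A,\,p'\in A'\}$. The letters $c,C$ denote positive constants that may change from line to line.

A \emph{shape} is a compact convex set $K$ with $o\in K\subset B(o,1)$ and $1\le\dim K\le d-1$ whose \emph{front} $\{g_K=1\}$ is closed, where $g_K(p)=\inf\{t>0:p\in tK\}$. It is \emph{two-sided} if $o$ lies in its relative interior. In that case the front is the relative boundary and is automatically closed. A one-sided segment $[o,v]$ is a shape with front $\{v\}$. Let $\K$ be the set of shapes. For $x=(\xi,K)\in\R^d\times\K$, with \emph{germ} $\xi$, and for $0<t<\infty$ put
\[
T_x(p)=g_K(p-\xi),\qquad G_x(t)=\xi+tK=\{T_x\le t\},\qquad F_x(t)=\{T_x=t\}.
\]
We also put $G_x(\infty)=\{T_x<\infty\}$ and, by convention, $G_x(0)=\emptyset$. The arrival time $T_x$ is convex and lower semicontinuous, and $T_x(p)\ge|p-\xi|$. Statements about the location of $x$ refer to its germ. The \emph{contact time} of $x$ and $y$ is
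\[
\tau(x,y)=\inf\{t>0:G_x(t)\cap G_y(t)\ne\emptyset\}.
\]
A \emph{descending chain} is a sequence of distinct points $y_0,y_1,\dots$ such that the times $\tau(y_i,y_{i+1})$ are finite and strictly decreasing. A set $\varphi\subset\R^d\times\K$ is \emph{admissible} if its germs are distinct and locally finite, distinct unordered pairs never have the same finite contact time, and there is no infinite descending chain. For $f:\varphi\to[0,\infty]$ define
\begin{align*}
I_f(x,y,t)&=F_x(t)\cap G_y(t\wedge f(y)),\\
\Phi f(x)&=\inf\{t>0:I_f(x,y,t)\neq\emptyset\text{ for some }y\in\varphi\setminus\{x\}\}.
\end{align*}
Thus $\Phi f(x)$ is the first time at which the front of $x$ meets another grain, if each $y$ grows until time $f(y)$. Since fronts are closed, the infimum is attained when it is finite.

Let $\mu$ be a probability measure on $\K$, and let $X$ be a Poisson process with intensity measure $\lambda=\mathrm{Leb}\otimes\mu$. Its Palm version is $X^0=X\cup\{x_0\}$, where $x_0=(o,K_0)$ and $K_0$ is independent of $X$ with law $\mu$.

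\begin{proposition}
\label{exProp}
For admissible $\varphi$ there is a unique $r:\varphi\to(0,\infty]$ with $r=\Phi r$. Almost surely, $X$ and $X^0$ are admissible.
\end{proposition}

We call $r(x)$ the \emph{lifetime} and $G_x(r(x))$ the \emph{grain} of $x$. If $r(x)<\infty$, $y\ne x$ and $p\in I_r(x,y,r(x))$, then $y$ is a \emph{stopping neighbor} and $p$ a \emph{stopping point} of $x$. If two growing fronts meet, both grains stop. The definition implies the following hard-core property.
\begin{enumerate}
\item[(H)] If $p$ lies in the grains of $x\ne y$ and $T_y(p)\le T_x(p)$, then $T_x(p)=r(x)$ and $p\in I_r(x,y,r(x))$. In particular, $r(x)\wedge r(y)\le\tau(x,y)$ for all $x\neq y$.
\end{enumerate}

Among the pairs $(y,p)$ with $p\in I_r(x,y,r(x))$, choose one that minimizes $T_y(p)$, breaking ties by the lexicographic order of the germs, and put $h(x)=y$. If $r(x)=\infty$, put $h(x)=x$. The \emph{orbit} of $x$ is the sequence $x,h(x),h(h(x)),\dots$, listed without repetitions. A \emph{cluster} is a component of the graph with edges $\{x,h(x)\}$. In the main examples, the rule for breaking ties has no effect on the clusters.

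\begin{proposition}
\label{tieProp}
Suppose that $\mu$-almost every shape is either a one-sided segment, or two-sided and strictly convex in its linear span. Then almost surely any two grains that intersect belong to the same cluster.
\end{proposition}

A finite admissible configuration is \emph{closed} if all its lifetimes are finite. If $\psi\subset\varphi$ and $h(\psi)\subset\psi$, then the functions $r$ and $h$ of $\psi$ are the restrictions of those of $\varphi$. Hence a finite orbit with finite lifetimes is closed.

Two shapes $K,L$ are \emph{transversal} if $|K-L|>0$, that is, if together they span $\R^d$. For compact $A\subset\R^d$ put
\[
O(A)=\{y\in\R^d\times\K:G_y(1)\cap A\neq\emptyset\},\qquad w(A)=\lambda(O(A))=\int|A-L|\,\mu(\mathrm{d}L).
\]
A shape $K$ is \emph{active} if $w(K)>0$. Almost surely, a grain whose shape is not active has infinite contact time with every other grain, so it is a cluster by itself. Our cycle condition reads as follows.
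\begin{enumerate}
\item[(C)] For $\mu$-almost every active $K$ there is $n\ge1$ such that $\{(o,K),z_1,\dots,z_n\}$ is closed for a set of $(z_1,\dots,z_n)$ of positive $\lambda^n$-measure.
\end{enumerate}

\begin{theorem}
\label{mainThm}
Let $d\ge2$ and let $\mu$ be any probability measure on $\K$.
\begin{enumerate}
\item Almost surely all clusters of $X$ are finite if and only if \emph{(C)} holds.
\item Condition \emph{(C)} holds whenever $\mu$-almost every shape is two-sided.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{expThm}
Assume \emph{(C)}, and assume that for some $a>0$ we have $w(K)\ge a$ for $\mu$-almost every $K$. Let $\mathcal C$ be the cluster of $x_0$ in $X^0$ and $W$ the union of its grains. Then
\[
\P(\#\mathcal C\ge n)+\P(\operatorname{diam}W\ge n)\le Ce^{-cn},\qquad n\ge1.
\]
\end{theorem}

\begin{corollary}
Let the shapes be discs $B(o,1)\cap E$, where $E$ is a random linear subspace with $1\le\dim E\le d-1$. Whatever the law of $E$, almost surely all components of the intersection graph of the grains are finite. The bound of Theorem~\ref{expThm} holds if $E$ is isotropic of fixed dimension at least $d/2$, and also if $E$ is any non-deterministic hyperplane.
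\end{corollary}

\begin{proof}
Combine the two theorems with Proposition~\ref{tieProp}. In the isotropic case $w(B(o,1)\cap E)$ is a positive constant. In the last case it is a positive continuous function on the compact space of hyperplanes, because distinct hyperplanes are transversal.
\end{proof}

Isotropic discs of fixed dimension less than $d/2$ never meet. Both theorems also apply to the model of~\cite{H}, where $\mu$ is uniform on the segments $[o,\pm e_1]$, $[o,\pm e_2]$ in $\R^2$. Indeed, the germs $(-\frac14,0)$, $(1,-\frac14)$, $(\frac54,1)$, $(0,\frac54)$ with directions $e_1,e_2,-e_1,-e_2$ stop each other cyclically, and this persists under small displacements.

From now on we assume that $\mu$-almost every shape is active. This loses no generality, since we can delete the other grains and rescale space and time by a common factor. We freely use the multivariate Mecke formula~\cite[Theorem 4.4]{LPbook},
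\[
\E\sum_{z_1,\dots,z_n\in X\text{ distinct}}F(z_1,\dots,z_n,X)=\int\E F(z_1,\dots,z_n,X\cup\{z_1,\dots,z_n\})\dd\lambda^n,\qquad F\ge0.
\]
It implies the mass-transport principle $\E\sum_{y\in X^0}F(x_0,y,X^0)=\E\sum_{y\in X^0}F(y,x_0,X^0)$ for translation-invariant $F\ge0$. Both remain valid when points and pairs carry additional independent marks.

\section{Backward percolation and statement of auxiliary results}
\label{auxSec}

As in~\cite{DL,H,CDL}, it suffices to consider orbits.

\begin{lemma}
\label{backLem}
If the orbit of $x_0$ in $X^0$ is almost surely finite, then almost surely all clusters of $X$ are finite.
\end{lemma}

\begin{proof}
Almost surely all orbits are finite. Two orbits in one cluster meet, so every cluster contains exactly one cycle of $h$. Let every point send unit mass to the lexicographically smallest point on the cycle of its cluster. The expected mass received by $x_0$ equals $1$. Hence almost surely no point receives infinite mass.
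\end{proof}

Our first auxiliary result bounds the lifetimes. By Minkowski's theorem on mixed volumes, $w(tK)$ is a polynomial in $t$ with non-negative coefficients. Its constant term vanishes because shapes are flat. Therefore
\begin{equation}
\label{wEq}
w(tK)\le tw(K)\le Ct\quad(t\le1),\qquad\qquad w(tK)\ge tw(K)\quad(t\ge1).
\end{equation}
For $x=(\xi,K)$ and an integer $\ell\ge0$ define $t_\ell(x)$ by $w(t_\ell(x)K)=\ell$. A point of a configuration is \emph{isolated} if all other germs are at distance more than $3$ from its germ. The \emph{level} $\ell(x)$ is the least $\ell\ge1$ such that $O(G_x(t_\ell(x)))$ contains an isolated point other than $x$. The \emph{hull} of $x$ is $H_x=G_x(t_{\ell(x)}(x))$.

\begin{proposition}
\label{hullProp}
Almost surely, $\ell(x)<\infty$ and $r(x)\le t_{\ell(x)}(x)$ for all $x\in X^0$.
\end{proposition}

Next we describe the configurations that will be inserted. For a closed configuration $\omega$, let $Z(\omega)$ be the union of its grains.

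\begin{definition}
A \emph{trap} for $x$ is a sequence $\omega=(z_1,\dots,z_n)$ with the following properties.
\begin{enumerate}
\item It is a closed configuration, in which $h(z_i)=z_{i+1}$ for $i<n$.
\item The \emph{hitting time} $u=\min\{T_x(p):p\in Z(\omega)\}$ is finite and exceeds all lifetimes in $\omega$.
\item The configuration $\{x\}\cup\omega$ is admissible, and in it $h(x)=z_1$.
\end{enumerate}
\end{definition}

By (2), adding $x$ to $\omega$ changes neither $r$ nor $h$ on $\omega$, and $x$ receives the lifetime $u$.

\begin{proposition}
\label{trapProp}
Assume \emph{(C)}. For $\mu$-almost every $K$, all $0<\alpha<\beta$ and all $\varepsilon>0$, there is $n$ such that the following set has positive and finite $\lambda^n$-measure: the set of traps for $(o,K)$ that have $n$ elements, hitting time in $(\alpha,\beta)$, and sum of lifetimes at most $\varepsilon$.
\end{proposition}

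For the rest of this section assume (C), and let $k\ge1$ be an integer. Given $X^0$, attach to every $x\in X^0$ independent random traps $\omega_{x,1},\dots,\omega_{x,k^2}$. Here $\omega_{x,i}$ is drawn from the normalized restriction of $\lambda^n$ to the set in Proposition~\ref{trapProp}, translated to the germ of $x$, with
\[
(\alpha,\beta)=\big(i/k,(i+1)/k\big),\qquad\varepsilon=k^{-3},
\]
and with the least possible $n$. These traps are only marks and take no part in the growth. Put $Z_x=\bigcup_iZ(\omega_{x,i})$. Choose $D=D(k)<\infty$ and $\K_k\subset\K$ with $\mu(\K_k)\le1/k$ such that, if the shape of $x$ is not in $\K_k$, each $\omega_{x,i}$ has at most $D$ elements and density at most $D$.

We also attach independent standard exponential variables $E_{xy}$ to the unordered pairs. Define a graph $\Gamma$ on $X^0$ by joining $x\neq y$ if
\begin{equation}
\label{edgeEq}
H_x\cap H_y\ne\emptyset,\quad\text{or}\quad(Z_x\cap H_y)\cup(Z_y\cap H_x)\ne\emptyset,\quad\text{or}\quad E_{xy}\le\lambda\big(O(H_x)\cap O(H_y)\big).
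\end{equation}
An edge satisfying the first condition is \emph{solid}. By Proposition~\ref{hullProp}, orbits run along solid edges. An \emph{ascending chain} is a self-avoiding path of solid edges with increasing contact times.

\begin{definition}
A point $x\in X^0$ is \emph{irregular} if one of the following holds, and \emph{regular} otherwise.
\begin{enumerate}
\item[(I1)] Its shape lies in $\K_k$.
\item[(I2)] It has a solid neighbor $y$ with $\tau(x,y)\notin[6/k,k]$.
\item[(I3)] It has solid neighbors $y\ne z$ with $|\tau(x,y)-\tau(x,z)|\le2/k$.
\item[(I4)] The set $Z_x$ meets $H_y$ for some $y\ne x$.
\end{enumerate}
Given an integer $R\geq1$, we call $x$ \emph{bad} if there is an irregular point within $\Gamma$-distance $R$ of $x$, or if an ascending chain starting at $x$ reaches $\Gamma$-distance $R$ from $x$. Otherwise $x$ is \emph{good}.
\end{definition}

The next result takes the place of a shielding condition.

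\begin{proposition}
\label{badProp}
The graph $\Gamma$ is almost surely locally finite. Moreover, $R$ and $k$ can be chosen such that for all $n\geq1$,
\[
\P(\text{some path of bad points starts at $x_0$ and reaches $\Gamma$-distance $n$ from $x_0$})\le Ce^{-cn}.
\]
\end{proposition}

Finally, we describe the effect of inserting a trap. Put
\[
\sigma(x)=\max\{\tau(x,y):y\text{ a solid neighbor of }x,\ \tau(x,y)\le r(x)\}.
\]
This is well defined, since $y=h(x)$ qualifies. Let $A(x)$ be the set of $y\neq x$ that are reached from $x$ by an ascending chain whose first contact time is at least $\sigma(x)$ and whose last contact time is at most $\sigma(y)$.

\begin{proposition}
\label{insProp}
Almost surely, every regular $x\in X^0$ has a trap $\omega=\omega_{x,i}$ such that, in $X^0\cup\omega$, the orbit of $x$ is $(x,\omega)$ and $h$ has the same value as in $X^0$ at every point of $X^0\setminus(\{x\}\cup A(x))$.
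\end{proposition}

\section{Absence of forward percolation}
\label{forSec}

Assume (C) and fix $R$ and $k$ as in Proposition~\ref{badProp}. Call $x\in X^0$ \emph{catchable} if its shape is not in $\K_k$ and, for some $i$, the orbit of $x_0$ in $X^0\cup\omega_{x,i}$ is finite and ends with $(x,\omega_{x,i})$.

\begin{lemma}
\label{meckeLem}
For every Borel set $S\subset\R^d$,
\[
\E\,\#\{\text{catchable points in }S\}\le k^2D^2\,\P(\text{the orbit of $x_0$ in $X^0$ visits }S).
\]
\end{lemma}

\begin{proof}
Conditioning on $X^0$ and using the bound on the densities, we see that the left-hand side is at most
\[
k^2D\sum_{n\le D}\int\E\,\#\{x\in X^0\text{ in }S:\text{the orbit of $x_0$ in $X^0\cup\omega$ ends with }(x,\omega)\}\,\lambda^n(\mathrm{d}\omega).
\]
By the Mecke formula, the $n$th integral is the expected number of pairs $(x,\omega)$, with $x$ in $S$ and $\omega$ an $n$-tuple of points of $X$, such that the orbit of $x_0$ in $X^0$ ends with $(x,\omega)$. There is at most one such pair, and there is none unless the orbit visits $S$.
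\end{proof}

\begin{lemma}
\label{catchLem}
Almost surely, every good point on the orbit of $x_0$ is within $\Gamma$-distance $R$ of a catchable point.
\end{lemma}

\begin{proof}
Let $y_0$ be a good point on the orbit. If $y_j$ is defined and $A(y_j)$ contains a point that precedes $y_j$ on the orbit, let $y_{j+1}$ be such a point. The procedure ends at a point $x$ such that $A(x)$ contains no predecessor of $x$.

Concatenate the chains leading from $y_j$ to $y_{j+1}$. The chain arriving at $y_j$ ends with a contact time at most $\sigma(y_j)$, and the next one starts with a contact time at least $\sigma(y_j)$. So we obtain a walk from $y_0$ to $x$ with non-decreasing contact times. Erasing its loops gives an ascending chain, because distinct solid edges have distinct contact times. As $y_0$ is good, $x$ is within distance $R$ of $y_0$, and is therefore regular. Insert the trap from Proposition~\ref{insProp}. The orbit of $x_0$ is unchanged up to $x$ and then runs through the trap. Thus $x$ is catchable.
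\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainThm}(1)]
Assume (C). By Proposition~\ref{badProp} and mass transport, almost surely no point of $X^0$ starts an infinite self-avoiding path of bad points. So if the orbit of $x_0$ is infinite, it contains infinitely many good points. By Lemma~\ref{catchLem} and local finiteness of $\Gamma$, there are then infinitely many catchable points. This has probability zero by Lemma~\ref{meckeLem}, and Lemma~\ref{backLem} shows that all clusters are finite.

Conversely, suppose that all clusters are finite. Lifetimes are finite by Proposition~\ref{hullProp}, so the orbit of $x_0$ is almost surely a closed configuration. Conditioning on $K_0$ and applying the Mecke formula gives (C).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainThm}(2)]
Let $\mathcal T(K)$ be the set of shapes transversal to $K$. For active $K_1$,
\[
\int\mu\big(\mathcal T(K_1)\cap\mathcal T(K_3)\big)\,\mu(\mathrm{d}K_3)=\int_{\mathcal T(K_1)}\mu(\mathcal T(L))\,\mu(\mathrm{d}L)>0.
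\]
Hence, for a set of $(K_2,K_3,K_4)$ of positive measure, the spans $E_i$ of the $K_i$ satisfy $E_i+E_{i+1}=\R^d$, with indices modulo $4$. Fix such two-sided shapes.

Consider the vector space of all $(v_1,\dots,v_4)\in E_1\times\dots\times E_4$ with sum zero. Any two consecutive components can be prescribed freely. So each of the equations $v_i=0$ and $v_i+v_{i+1}=0$ defines a proper subspace. It follows that there are distinct points $\xi_1=o,\xi_2,\xi_3,\xi_4$ with $\xi_{i+1}-\xi_i\in E_i$. Choose $\varepsilon>0$ such that their distances exceed $2\varepsilon$. Since $K_{i+1}$ is two-sided, $E_i-\varepsilon K_{i+1}$ is a neighborhood of $E_i$. Thus, after any sufficiently small displacement of $\xi_2,\xi_3,\xi_4$, the set $\xi_{i+1}+\varepsilon K_{i+1}$ still contains a point $p$ of $\xi_i+E_i$, and the distances still exceed $2\varepsilon$. Almost every such configuration is admissible. All its lifetimes exceed $\varepsilon$, and $\varepsilon<g_{K_i}(p-\xi_i)<\infty$. So the $i$th grain stops when it reaches $p$ at the latest, and the configuration is closed.
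\end{proof}

\section{Proofs of auxiliary results}
\label{proofSec}

\subsection{Proof of Proposition~\ref{exProp}}

We adapt the fixed-point and descending chain arguments of~\cite{DL,HL,EL,DEL}. Let $\varphi$ be admissible. Note that $f\le g$ implies $\Phi f\ge\Phi g$.

\begin{lemma}
\label{stepLem}
Let $f\le g\le\Phi f$. If $I_f(x,y,t)\ne I_g(x,y,t)$ for some $y\neq x$ and some finite $t\le f(x)$, then
\[
f(y)<g(y),\qquad f(y)<\tau(x,y)\le f(x),\qquad G_x(g(x))\cap G_y(g(y))\ne\emptyset.
\]
Such $y$ and $t$ exist whenever $\Phi g(x)\le f(x)<g(x)$.
\end{lemma}

\begin{proof}
As the two sets differ, $I_g(x,y,t)\ne\emptyset$ and $f(y)<t\wedge g(y)$. This gives all the assertions in the display except $f(y)<\tau$, where $\tau=\tau(x,y)$. Suppose that $\tau\le f(y)$, so that also $\tau<f(x)$. There is a point $p$ with $\max\{T_x(p),T_y(p)\}=\tau$. If $T_x(p)=\tau$, then $g(x)\le\Phi f(x)\le\tau<f(x)$. If $T_y(p)=\tau$, then $g(y)\le\Phi f(y)\le\tau\le f(y)$. Both are impossible.

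For the last assertion take $t=\Phi g(x)$ and $y$ with $I_g(x,y,t)\ne\emptyset$. Since $t<g(x)\le\Phi f(x)$, we have $I_f(x,y,t)=\emptyset$.
\end{proof}

For later use we allow a \emph{cap} $b:\varphi\to[0,\infty]$ and put $\Phi_bf=b\wedge\Phi f$. Setting $b(y)=0$ amounts to deleting $y$. At points with $b(x)=\infty$, we define $h(x)$ from a fixed point of $\Phi_b$ as before.

\begin{lemma}
\label{compLem}
Each $\Phi_b$ has a unique fixed point. Let $(r,h)$ and $(r',h')$ belong to caps $b$ and $b'$, and put $f=r\wedge r'$ and $g=r\vee r'$. Suppose that $b(y_0)=b'(y_0)=\infty$ and $h(y_0)\ne h'(y_0)$. Then there is a descending chain $y_0,\dots,y_m$ such that $y_m$ is its only point at which the caps differ,
\[
f(y_{i+1})<\tau(y_i,y_{i+1})\le f(y_i)\quad\text{and}\quad G_{y_i}(g(y_i))\cap G_{y_{i+1}}(g(y_{i+1}))\ne\emptyset\qquad(0\le i<m).
\]
\end{lemma}

\begin{proof}
By the Knaster--Tarski theorem, the increasing map $\Phi_b^2$ has a least fixed point $f_0$. Then $g_0=\Phi_bf_0$ is also fixed by $\Phi_b^2$, so $f_0\le g_0\le\Phi f_0$ and $f_0=\Phi_bg_0$. If $f_0(x)<g_0(x)$, then $f_0(x)<b(x)$, so $f_0(x)=\Phi g_0(x)$. Iterating Lemma~\ref{stepLem} then gives an infinite descending chain, whose points are distinct because $f_0$ strictly decreases along it. Hence $f_0=g_0$ is a fixed point of $\Phi_b$.

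Now let $r,r'$ be any fixed points of $\Phi_b,\Phi_{b'}$. We have $g\le\Phi r\vee\Phi r'\le\Phi f$. If $b(x)=b'(x)$ and $f(x)<g(x)$, then the smaller lifetime is below the cap, so $\Phi g(x)\le f(x)$. Starting from such a point, we can iterate Lemma~\ref{stepLem} until we reach a point at which the caps differ. By admissibility this must happen. For $b=b'$ we obtain uniqueness, and in general we obtain the chain if $r(y_0)\ne r'(y_0)$. If $r(y_0)=r'(y_0)=t$ and $h(y_0)\ne h'(y_0)$, then $t<\infty$ and $I_f(y_0,y_1,t)\ne I_g(y_0,y_1,t)$ for some $y_1$. So Lemma~\ref{stepLem} again provides the first step.
\end{proof}

It remains to check that $X$ is admissible. For $x=(\xi,K)$ and $y=(\eta,L)$, we have $\tau(x,y)\le t$ if and only if $\eta-\xi\in t(K-L)$. Under Lebesgue measure in $\eta$, the finite contact times therefore have density $dt^{d-1}|K-L|\le Cdt^{d-1}$. Hence distinct pairs almost surely have distinct finite contact times. Moreover, the expected number of descending chains with $n$ steps that start in a Borel set $S$ and have first contact time at most $t$ is at most
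\begin{equation}
\label{chainEq}
|S|\,(Ct^d)^n/n!.
\end{equation}
Letting $n\to\infty$ excludes infinite descending chains. By the Mecke formula, $X^0$ is almost surely admissible as well, and so is $X^0\cup\omega$ for $\lambda^n$-almost every $\omega$. \qed

\subsection{Proof of Proposition~\ref{hullProp}}

\begin{lemma}
\label{voidLem}
There are $c_0\in(0,1]$ and $C$, depending only on $d$, such that for every $n$-point set $\psi\subset\R^d\times\K$ and every $U\subset\R^d\times\K$ of finite measure,
\[
\P(\text{no point of $X\cap U$ is isolated in }X\cup\psi)\le C^ne^{-c_0\lambda(U)}.
\]
\end{lemma}

\begin{proof}
Remove from $U$ all points within distance $3$ of $\psi$. The remaining set $U'$ has measure at least $\lambda(U)-n|B(o,3)|$. Partition $\R^d$ into cubes of diameter $1$. A cube $Q$ contains at most one isolated point. So, by the Mecke formula, it contains an isolated point of $X\cap U'$ with probability $e^{-|B(o,3)|}\lambda(U'\cap(Q\times\K))$. Divide the cubes into boundedly many classes, such that cubes in one class are more than $6$ apart. Within a class these events are independent. Now use the class that carries the largest part of $\lambda(U')$.
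\end{proof}

Since $\lambda(O(G_x(t_\ell(x))))=\ell$, the lemma shows that all levels are finite. An isolated point $y$ has $r(y)\ge\inf_z\tau(y,z)>3/2$. If $x\ne y$ and $p\in G_y(1)$, then $T_x(p)>2>T_y(p)$. Hence
\begin{equation}
\label{blockEq}
r(x)\le t\quad\text{whenever $G_x(t)$ meets $G_y(1)$ for an isolated }y\ne x.
\end{equation}
This proves the proposition. The argument applies equally to a capped system, provided that $b(y)\ge1$ for all isolated $y$. \qed

\subsection{Proof of Proposition~\ref{trapProp}}

Let $x=(o,K)$ with $K$ active. For a trap as in the proposition, $Z(\omega)$ is connected, has diameter at most $2\varepsilon$ and meets $G_x(\beta)$. So the measure is finite for every $n$.

Choose $p$ with $\alpha<T_x(p)<\beta$. By lower semicontinuity there is $0<\delta\le\alpha\wedge\varepsilon$ such that $T_x>\alpha$ on $B(p,4\delta)$ and $T_x(p)+\delta<\beta$. The shapes $L$ transversal to $K$ have positive measure. By (C), for some $m$ there is a set of positive $\mu\otimes\lambda^{m-1}$-measure of closed $m$-point configurations with first point $(o,L)$, where $L$ is transversal to $K$. Multiplying all germs by a constant multiplies all lifetimes by that constant. So we may assume that the germs lie in $B(o,\delta)$ and that the lifetimes sum to at most $\delta$.

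Let $r_1$ be the lifetime of $(o,L)$. Translate the configuration by any vector in $p+\delta K-r_1L$, which is a set of positive volume. We obtain a set of positive $\lambda^m$-measure of closed configurations $\omega$ such that $Z(\omega)$ lies in $B(p,4\delta)$ and meets $p+\delta K\subset G_x(T_x(p)+\delta)$. The minimum of $T_x$ on $Z(\omega)$ then lies in $(\alpha,\beta)$ and exceeds all lifetimes in $\omega$. For almost every such $\omega$, the orbit of $h(x)$ in $\{x\}\cup\omega$ is therefore a trap of the required kind. On a subset of positive measure, this orbit occupies a fixed sequence of $n$ coordinates. Fubini's theorem completes the proof. \qed

\subsection{Proof of Proposition~\ref{badProp}}

In this subsection, constants do not depend on $R$ or $k$ until these are fixed at the end. We start with a volume inequality. It resembles the Pl\"unnecke--Ruzsa inequality for convex bodies of Bobkov and Madiman~\cite{BM}, which, however, needs a reference body of positive volume.

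\begin{lemma}
\label{volLem}
There are $C<\infty$ and a set $\K'\subset\K$ of full $\mu$-measure such that
\[
|sK-tL|\le C\,w(sK)\,w(tL)\qquad\text{for all }K,L\in\K'\text{ and }s,t>0.
\]
\end{lemma}

\begin{proof}
For $e,e'$ in the exterior algebra $\bigwedge\R^d$, let $[e,e']$ be the coefficient of the standard volume element in $e\wedge e'$. For compact convex sets $A,A'$ containing $o$, put
\[
\Lambda(A)=\{v_1\wedge\dots\wedge v_j:0\le j\le d,\ v_1,\dots,v_j\in A\},\qquad M(A,A')=\max_{e\in\Lambda(A),\,e'\in\Lambda(A')}|[e,e']|.
\]
Thus $M(A,A')$ is the largest absolute determinant of $d$ vectors from $A\cup(-A')$. We claim that
\begin{equation}
\label{detEq}
M(A,A')/d!\le|A-A'|\le4^dM(A,A').
\end{equation}
If $M(A,A')=0$, then $A-A'$ lies in a hyperplane. Otherwise take maximizing vectors. The simplex they span with $o$ lies in $A-A'$. By Cramer's rule, every vector of $A\cup A'$ has coordinates in $[-1,1]$ in this basis. This proves~\eqref{detEq}.

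Define a seminorm on $\bigwedge\R^d$ by
\[
\|e\|=\int\max_{e'\in\Lambda(L)}|[e,e']|\,\mu(\mathrm{d}L),
\]
and let $N$ be its kernel. Let $\K'$ consist of the shapes $L$ with $[e,e']=0$ for all $e\in N$ and $e'\in\Lambda(L)$. Since $N$ has a finite basis, $\mu(\K')=1$. Let $V$ be the linear span of the sets $\Lambda(L)$, $L\in\K'$. It contains $\Lambda(tL)$ for all $L\in\K'$ and $t>0$. By construction $[N,V]=0$. As $V$ is spanned by homogeneous elements, also $[V,N]=0$. Hence $[\cdot,\cdot]$ induces a bilinear form on the finite-dimensional normed space $V/(V\cap N)$, and so
\[
|[e,e']|\le C\|e\|\,\|e'\|\qquad(e,e'\in V).
\]
By~\eqref{detEq}, $\|e\|\le d!\,w(sK)$ on $\Lambda(sK)$ and $\|e'\|\le d!\,w(tL)$ on $\Lambda(tL)$. The upper bound in~\eqref{detEq} now gives the lemma.
\end{proof}

Fix $x=(\xi,K)$ and $y=(\eta,L)$, together with their traps relative to the germs, all shapes being in $\K'$. Prescribe levels $\ell,\ell'$ and let $H,H'$ be the corresponding hulls. Let $q$ be the probability, over $E_{xy}$, that~\eqref{edgeEq} holds with these hulls. Then
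\begin{equation}
\label{kerEq}
\int q\dd\eta\le C\ell\ell'.
\end{equation}
Indeed, the first condition in~\eqref{edgeEq} contributes $|H-H'|\le C\ell\ell'$. The lifetimes in the traps of $x$ sum to at most $1/k$, so Lemma~\ref{volLem} and~\eqref{wEq} give
\begin{equation}
\label{trapEq}
|\{\eta:Z_x\cap H'\ne\emptyset\}|\le C\ell'/k,
\end{equation}
and similarly with $x$ and $y$ exchanged. The third condition contributes at most
\[
\int\lambda\big(O(H)\cap O(H')\big)\dd\eta=\int|H-A|\,|H'-A|\,\mu(\mathrm{d}A)\le C\ell\ell',
\]
because $|H'-A|\le C\ell'w(A)\le C\ell'$ for $A\in\K'$.

By~\eqref{kerEq} and Lemma~\ref{voidLem}, the expected degree of $x_0$ is at most $C\sum_{\ell,\ell'}\ell\ell'e^{-c_0(\ell\vee\ell')}<\infty$. So $\Gamma$ is locally finite.

Many grains can have a high level because of one and the same lack of isolated points. The third type of edge in~\eqref{edgeEq} makes such grains likely to be adjacent. This yields the following estimate.

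\begin{lemma}
\label{decLem}
Fix points $y_1,\dots,y_n$ with their traps, integers $\ell_1,\dots,\ell_n\ge1$ and a tree $\mathsf T$ on $\{1,\dots,n\}$. Build $\Gamma$ on $X\cup\{y_1,\dots,y_n\}$. Consider the event that $\ell(y_i)=\ell_i$ for all $i$, that $y_i$ and $y_j$ are adjacent for all edges $ij$ of $\mathsf T$, and that the subgraph induced by $y_1,\dots,y_n$ is $8$-colorable. Its probability is at most
\[
C^n\prod_ie^{-c_0\ell_i/8}\prod_{ij\in\mathsf T}q_{ij},
\]
where $q_{ij}$ is the quantity $q$ for $y_i,y_j$ and the levels $\ell_i,\ell_j$.
\end{lemma}

\begin{proof}
On this event some color class $J$ satisfies $\sum_{i\in J}\ell_i\ge\frac18\sum_i\ell_i$. There are at most $2^n$ choices of $J$, and we fix one. It contains no edge of $\mathsf T$. Put $U_i=O(G_{y_i}(t_{\ell_i-1}(y_i)))$, so that $\lambda(U_i)=\ell_i-1$. The following three independent events must occur.
\begin{enumerate}
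\item No point of $X\cap\bigcup_{i\in J}U_i$ is isolated.
\item $E_{y_iy_j}>\lambda(U_i\cap U_j)$ for all $i<j$ in $J$.
\item Condition~\eqref{edgeEq} holds with the prescribed hulls for all edges of $\mathsf T$.
\end{enumerate}
The third has probability $\prod q_{ij}$. By Lemma~\ref{voidLem}, the first two together have probability at most
\[
C^n\exp\Big(-c_0\lambda\Big(\bigcup_{i\in J}U_i\Big)-\sum_{i<j\text{ in }J}\lambda(U_i\cap U_j)\Big)\le C^n\exp\Big(-c_0\sum_{i\in J}\lambda(U_i)\Big),
\]
where we used Bonferroni's inequality and $c_0\le1$.
\end{proof}

Let $R=4\rho$ for an integer $\rho\geq1$. We now extract from a long bad path a tree to which Lemma~\ref{decLem} applies. Distances refer to $\Gamma$ unless stated otherwise.

\smallskip
\emph{Step 1: witnesses.} To each bad point $x$ we assign a tree in $\Gamma$, its \emph{witness}. It contains $x$, lies within distance $R+1$ of $x$, and has at most $R+3$ vertices and degrees at most $4$. Its vertices induce a $4$-colorable subgraph of $\Gamma$.

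If an irregular point $v$ lies within distance $R$ of $x$, take a geodesic from $x$ to $v$. Add the zero, one or two edges at $v$ that appear in one of the conditions (I1)--(I4) satisfied by $v$. We call these edges \emph{distinguished}. A geodesic is an induced path, so the stated properties hold.

Otherwise, take an ascending chain from $x$, stopped on first reaching distance $R$. Let $e_1$ be its first edge. Given $e_j$, let $e_{j+1}$ be the last edge of the chain at distance at most $1$ from $e_j$. Both ends of $e_j$ are within distance $2j-1$ of $x$. So for $j\le2\rho-1$ the edge $e_j$ is not the last one of the chain, and $e_1,\dots,e_{2\rho-1}$ occur on the chain in this order. By construction,
\begin{equation}
\label{sepEq}
e_i\text{ and }e_j\text{ are at distance at least $2$ whenever }|i-j|\ge2.
\end{equation}
Whenever two consecutive edges among $e_1,\dots,e_{2\rho-1}$ are disjoint, add an edge joining them. The witness is a spanning tree of the resulting graph that contains all these $e_j$. By~\eqref{sepEq}, degrees are at most $4$, and two colors for the odd edges and two for the even edges suffice. The distinguished edges are $e_1,e_3,\dots,e_{2\rho-1}$. They are $\rho$ disjoint solid edges. By~\eqref{sepEq}, a path in the witness from $x$ to $e_j$ meets every $e_i$ with $i<j$. Hence the contact times of the distinguished edges increase with their distance from $x$ in the witness.

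\smallskip
\emph{Step 2: a tree with many witnesses.} Suppose that a finite path of bad points leads from $x_0$ to a point at distance at least $m(4R+6)$. Let $\Gamma'$ be the subgraph induced by the balls of radius $R+1$ around its points. Let $\gamma_0=x_0,\gamma_1,\dots$ be a geodesic of $\Gamma'$ between the ends of the path. It is an induced path in $\Gamma$.

For $0\le j<m$ choose one of these balls that contains $\gamma_{j(4R+6)}$. All its points are within $\Gamma'$-distance $2R+2$ of $\gamma_{j(4R+6)}$. So the $m$ chosen balls are disjoint, and no edge of $\Gamma$ joins two of them. In each of them take the witness of the center and a geodesic from the center to $\gamma_{j(4R+6)}$. Together with $\gamma_0,\dots,\gamma_{(m-1)(4R+6)}$, these form a connected graph with degrees at most $2+2+4=8$ and with at most $m(6R+11)\le9Rm$ vertices. Its vertices induce an $8$-colorable subgraph of $\Gamma$: use two colors for $\gamma$, two for all the connecting geodesics, and four for all the witnesses. Choose a spanning tree that contains the $m$ witnesses.

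The \emph{pattern} of this tree is its isomorphism class as a tree rooted at $x_0$, with the following labels. They indicate the edges of witnesses, the distinguished edges, the centers, the type of each witness, and the irregular points $v$ with the condition that they satisfy. By Step 1, the pattern determines the order of the contact times of the distinguished edges in each witness of the second type. There are at most $4^n$ rooted trees with $n$ vertices and boundedly many labels, so there are at most $C^n$ patterns with $n$ vertices.

\smallskip
\emph{Step 3: first moment.} Fix a pattern with $n$ vertices. By the Mecke formula and Lemma~\ref{decLem}, the probability that it occurs is at most
\[
C^n\sum_{\ell_1,\dots,\ell_n\ge1}\int\prod_ie^{-c_0\ell_i/8}\prod_{ij\in\mathsf T}q_{ij}\;\mathbf 1\{\text{the conditions of the $m$ witnesses hold}\}.
\]
The integral is over the shapes, the traps and all germs except that of the root. The conditions of a witness are those on its distinguished edges, or (I1). Use the displacements along the edges of $\mathsf T$ as variables. For each edge that is not distinguished, integrate out the displacement by~\eqref{kerEq}. For distinguished edges use $q_{ij}\le1$. Degrees are at most $8$, and $\ell^8e^{-c_0\ell/8}\le Ce^{-c_0\ell/16}$. So, at the cost of another factor $C^n$, the shape and level of each vertex are integrated against the finite measure
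\[
\pi(\mathrm{d}K,\ell)=e^{-c_0\ell/16}\mu(\mathrm{d}K),
\]
and the integral factorizes over the witnesses.

Let $\nu$ be the measure $\pi\otimes\pi\otimes\mathrm{Leb}$, for two vertices and their displacement, restricted to the event that the hulls meet. By Lemma~\ref{volLem} it is finite, and it does not depend on $k$. A witness of the second type contributes the $\nu^\rho$-measure of the event that $\rho$ contact times are strictly increasing. By symmetry, this is at most $C^\rho/\rho!$.

A witness of the first type contributes at most a number $\theta_k$ that does not depend on $\rho$ and tends to $0$ as $k\to\infty$. For (I1) this holds because $\mu(\K_k)\le1/k$, and for (I4) by~\eqref{trapEq}. For (I2) it holds because $0<\tau<\infty$ $\nu$-almost everywhere. For (I3), the analogue of $\nu$ for two solid edges with a common vertex is also finite and independent of $k$, and under it the two contact times differ almost everywhere.

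Summing over all patterns with at most $9Rm=36\rho m$ vertices, we find that a bad path from $x_0$ reaches distance $m(4R+6)$ with probability at most
\[
\big(C^\rho\max\{1/\rho!,\theta_k\}\big)^m,
\]
where $C$ depends on neither $\rho$ nor $k$. Choose first $\rho$ and then $k$ so that the expression in parentheses is at most $1/2$. \qed

\subsection{Proof of Proposition~\ref{insProp}}

The laws of the traps are absolutely continuous, so almost surely all configurations $X^0\cup\omega_{x,i}$ are admissible. Let $x$ be regular. Since (I2) fails, $6/k\le\sigma(x)\le k$. Put $i=\lfloor k\sigma(x)\rfloor-1$ and $\omega=\omega_{x,i}$. The hitting time $u$ of $\omega$ satisfies
\begin{equation}
\label{uEq}
\tfrac23\sigma(x)\le\sigma(x)-2/k<u<\sigma(x)\le r(x).
\end{equation}

Let $(r',h')$ belong to the cap on $X^0$ that equals $u$ at $x$ and $\infty$ elsewhere. If $\Phi r'(x)\le u$, then $r'$ solves the equation without a cap, so $r'=r$, contradicting $u<r(x)$. Hence
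\begin{equation}
\label{capEq}
r'(x)=u<\Phi r'(x).
\end{equation}
If $x$ is isolated, then $\sigma(x)>3/2$ and so $u>1$. By the remark after~\eqref{blockEq}, we therefore have $r'(y)\le t_{\ell(y)}(y)$ for all $y\in X^0$.

Extend $r'$ to $\omega$ by the lifetimes that $\omega$ has on its own. We check that this is the lifetime function of $X^0\cup\omega$. Since (I4) fails, $Z(\omega)$ misses the grains of all $y\in X^0\setminus\{x\}$. It also misses $G_x(t)$ for $t<u$, and all grains of $\omega$ have stopped before time $u$. So every point other than $x$ satisfies the fixed-point equation and keeps its stopping neighbors and stopping points. By~\eqref{capEq}, the point $x$ is stopped at time $u$, and only by grains of $\omega$. Consequently, in $X^0\cup\omega$ the orbit of $x$ is $(x,\omega)$, and the successor of $y\in X^0\setminus\{x\}$ is $h'(y)$.

Suppose that $h'(y)\ne h(y)$. Lemma~\ref{compLem} gives a descending chain from $y$ to $x$. Its edges are solid, because $r$ and $r'$ both keep the grains inside the hulls. Reversing it, we get an ascending chain from $x$ to $y$. Its last contact time is at most $r(y)$, hence at most $\sigma(y)$. Its first contact time exceeds $u$. By~\eqref{uEq} and the failure of (I3), it is at least $\sigma(x)$. Thus $y\in A(x)$. \qed

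\subsection{Proof of Proposition~\ref{tieProp}}

If $y$ is a stopping neighbor of $x$, then
\begin{equation}
\label{lifeEq}
r(x)=\begin{cases}\tau(x,y)&\text{if }r(y)\ge r(x),\\ \min\{T_x(p):p\in G_y(r(y))\}&\text{if }r(y)<r(x).\end{cases}
\end{equation}
The first case follows from (H). In the second case, $T_x$ takes the value $r(x)$ on the convex set $G_y(r(y))$, but by (H) it takes no value in $(r(y),r(x))$ there. A lower semicontinuous convex function is continuous on every segment on which it is finite, so $T_x$ takes no smaller value either.

We claim that, almost surely, a point $x=(\xi,K)$ with at least two stopping neighbors has only one stopping point. This is clear for a one-sided segment. So let $K$ be two-sided and strictly convex, and put $E=\xi+\operatorname{span}K$.

Consider $y_1$ with $r(y_1)<r(x)$, and follow its orbit $y_1,y_2,\dots$ for as long as the lifetimes strictly decrease. Along this part, $r(y_{j+1})\le\tau(y_j,y_{j+1})\le r(y_j)$, so it is a descending chain and ends at some $y_m$. None of $y_1,\dots,y_m$ equals $x$. By~\eqref{lifeEq}, $r(y_1)$ is determined by these points and by $r(y_m)=\tau(y_m,h(y_m))$. If $h(y_m)=x$, then $r(y_m)=\min_ET_{y_m}$. Indeed, the stopping point lies in the relative interior of the grain of $x$. By (H) it is a local minimizer of $T_{y_m}$ on $E$, and by convexity a global one. In either case, $r(y_1)$ belongs to a countable set determined by $X\setminus\{x\}$ and $E$.

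By the Mecke formula and Fubini's theorem, we may fix $X\setminus\{x\}$, $K$ and $E$, and prove the claim for almost every $\xi\in E$. By the previous paragraph, each expression in~\eqref{lifeEq} is the value at $\xi$ of a function from a fixed countable family. These functions have one of the forms
\[
\xi\mapsto\min_{p\in E}\max\{g_K(p-\xi),T_y(p)\},\qquad\qquad\xi\mapsto\min_{p\in E\cap G_y(s)}g_K(p-\xi).
\]
Each of them is Lipschitz on $E$ unless it is identically infinite. At almost every $\xi$, all the finite ones are differentiable, and any two with equal values have equal gradients.

Let $\xi$ be such a point, put $t=r(x)$, and let $-\zeta$ be the common gradient of the functions belonging to the stopping neighbors of $x$. Let $p=\xi+tv$ be a stopping point and $f$ the function of a corresponding neighbor. For $v'\in K$ and $0<\varepsilon<t$ we have $p-\xi-\varepsilon(v-v')\in tK$. Hence $f(\xi+\varepsilon(v-v'))\le f(\xi)$, and so $v$ maximizes $\langle\zeta,\cdot\rangle$ over $K$. As contact times are distinct, at least one neighbor falls under the second case of~\eqref{lifeEq}. For that neighbor $f(\xi+\varepsilon v)\le t-\varepsilon$, so $\zeta\neq0$. By strict convexity $v$ is unique, which proves the claim.

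Finally, let $p$ lie in several grains. Among them, let $y$ minimize $T_y(p)$, with ties broken lexicographically. By (H), every other grain $x$ containing $p$ has $y$ as a stopping neighbor and $p$ as a stopping point. Either $y$ is its only stopping neighbor or $p$ is its only stopping point. In both cases $h(x)=y$. \qed

\section{Exponential decay}
\label{expSec}

We work under the assumptions of Theorem~\ref{expThm}, with $R$ and $k$ fixed as in Proposition~\ref{badProp}. Let $P(N)$ be the probability that the orbit of $x_0$ leaves $B(o,N)$.

\begin{lemma}
\label{polyLem}
For every $\alpha>0$ we have $P(N)=O(N^{-\alpha})$.
\end{lemma}

\begin{proof}
By~\eqref{wEq}, $t_\ell(x)\le C\ell$. So the Euclidean length of an edge $\{x,y\}$ of $\Gamma$ is at most $C(\ell(x)\vee\ell(y))$. By Lemma~\ref{voidLem} and the Mecke formula, $x_0$ has an edge longer than $t$ with probability at most $Ce^{-ct}$. Call $x$ \emph{exceptional} if it has an edge longer than $N^{1/4}$, or if it starts a path of bad points that reaches $\Gamma$-distance at least $N^{1/4}$ from $x$. By mass transport, the Cauchy--Schwarz inequality and Proposition~\ref{badProp}, the expected number of exceptional points in $B(o,4N)$ equals
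\[
\E\big[\mathbf 1\{x_0\text{ is exceptional}\}\,\#\{y\in X^0\text{ in }B(o,4N)\}\big]\le CN^de^{-cN^{1/4}}.
\]

Let $N$ be large. Suppose that there is no exceptional point in $B(o,4N)$ and that the orbit leaves this ball. In $B(o,3N)\setminus B(o,2N)$ choose $\lfloor N^{1/2}/8\rfloor$ concentric shells of width $4N^{1/2}$, separated by gaps of the same width. Each shell contains a stretch of the orbit whose ends are at least $2N^{1/2}$ apart. These ends are at $\Gamma$-distance more than $N^{1/4}$, so the stretch contains a good point. By Lemma~\ref{catchLem}, there is a catchable point within Euclidean distance $RN^{1/4}$ of it. Different shells give different catchable points, all outside $B(o,N)$. Lemma~\ref{meckeLem} now yields
\[
P(4N)\le CN^{-1/2}P(N)+CN^de^{-cN^{1/4}}.
\]
So $P(N)=O(N^{-\alpha})$ implies $P(N)=O(N^{-\alpha-1/2})$, and we can start with $\alpha=0$.
\end{proof}

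We now pass to blocks. Let $s$ be large, and put $T=s^{1/(d+2)}$ and $Q^j=[-js/2,js/2]^d$.

\begin{lemma}
\label{blockLem}
There are events $\mathcal E_s$, depending only on the points in $Q^9$, such that $\P(X\in\mathcal E_s)\to1$ as $s\to\infty$ and such that the following holds on $\mathcal E_s$. If the union of the grains of a cluster meets $Q^1$, then it is contained in $Q^3$.
\end{lemma}

\begin{proof}
We define $\mathcal E_s$ as the intersection of three events.

\emph{Grains are short.} Let $w(K)\ge a$. Since $K-L\subset B(o,2)$, the shapes $L$ with $|K-L|\ge a/2$ have measure at least $c$. For these shapes, $K-L$ contains a ball of radius $2\delta$, where $\delta=\delta(a,d)>0$. As $L$ is flat, $K$ then contains a vector of length at least $2\delta$. For a segment $J$ of length $T$, the set
\[
U(J,K)=\{(\eta,L):B(\eta,\delta)\subset J+K-L\}
\]
has measure at least $cT$. If $J'+K'$ is within Hausdorff distance $\delta$ of $J+K$, then $U(J,K)\subset O(J'+K')$ by convexity. The family of all $J+K$ with $J\subset Q^7$ and $w(K)\geq a$ has a $\delta$-net of size at most $Cs^{2d}$. Our first event is that $U(J,K)$ contains an isolated point for every member of the net. By Lemma~\ref{voidLem}, it fails with probability at most $Cs^{2d}e^{-cT}$. On this event, every $J+K$ in the family meets $G_y(1)$ for some isolated $y$.

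Let $p$ lie in the grain of $x=(\xi,K)$, and suppose that $p$ or $\xi$ lies in $Q^6$. We claim that
\begin{equation}
\label{shortEq}
|p-\xi|\le T+5.
\end{equation}
Otherwise $[\xi,p]$ contains a segment $J\subset Q^7$ of length $T$, at distance at least $3$ from $\xi$ and at least $2$ from $p$. Then $J+K\subset G_x(r(x)-1)$, and $J+K$ misses $G_x(1)$. So the isolated point found above is not $x$, contradicting~\eqref{blockEq}. In particular, all points in $Q^6$ have lifetime at most $T'=(T+5)/(2\delta)$.

\emph{Successors are determined locally.} The second event is that $Q^9$ contains no descending chain with $\lfloor s/(2T')\rfloor$ steps and first contact time at most $T'$. Its probability tends to $1$ by~\eqref{chainEq}, since $T^{d+1}=o(s)$. A descending chain with first contact time at most $T'$ has steps of length at most $2T'$. So on this event, for large $s$, no such chain leads from $Q^6$ to the complement of $Q^9$. Apply Lemma~\ref{compLem} with the cap that deletes all points outside $Q^9$. On the first two events, it shows that this deletion does not change $h$ in $Q^6$.

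\emph{Orbits are short.} The third event is that, in the configuration restricted to $Q^9$, every orbit starting in $Q^4$ stays within distance $s/10$ of its starting point. On the first two events, this is equivalent to the same statement for the full configuration, which fails with probability at most $(4s)^dP(s/10)$. By Lemma~\ref{polyLem}, $\P(X\in\mathcal E_s)\to1$.

Suppose that $\mathcal E_s$ occurs and that the union of the grains of a cluster meets $Q^1$ without being contained in $Q^3$. Being connected, it meets the boundary of $Q^3$. By~\eqref{shortEq}, the cluster has two germs in $Q^4$ at distance at least $s-2(T+5)>s/5$. Their orbits are disjoint, which is impossible within one cluster.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{expThm}]
Call $z\in\Z^d$ \emph{quiet} if $X-sz\in\mathcal E_s$. Sites at mutual $\ell^\infty$-distance at least $10$ are quiet independently. Let $S$ be the set of $z$ such that $W$ meets $sz+Q^1$. It contains $o$ and is connected for $\ell^\infty$-adjacency. If $\#S>5^d$, then by Lemma~\ref{blockLem} no site $z\in S$ with $o\notin sz+Q^9$ is quiet.

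There are at most $C_d^m$ connected sets of $m$ sites containing $o$, where $C_d$ depends only on $d$. Each of them contains at least $10^{-d}m-1$ sites $z$ at mutual distance at least $10$ with $o\notin sz+Q^9$. Hence, for $m>5^d$,
\[
\P(\#S\ge m)\le C_d^m\,\P(X\notin\mathcal E_s)^{\max\{10^{-d}m-1,\,0\}}.
\]
Fix $s$ so large that this is at most $Ce^{-m}$. Since $\operatorname{diam}W\le s\sqrt d\,\#S$, the bound on the diameter follows.

If $\#\mathcal C\ge n$ and $\#S\le m$, then the blocks of some connected set of $m$ sites containing $o$ hold at least $n-1$ points of $X$. By the exponential Markov inequality, this has probability at most $C_d^m\exp((e-1)s^dm-n+1)$. Taking $m=\lceil\varepsilon n\rceil$ with $\varepsilon$ small completes the proof.
\end{proof}

\section{Possible extensions}
\label{extSec}

The lower bound on $w$ cannot be dropped from Theorem~\ref{expThm}. In $\R^3$, let the shape be a horizontal unit disc with probability $1/2$, and otherwise a two-sided segment of length $2$ at a random angle $\theta>0$ to the horizontal plane. For such a segment $K$ we have $w(tK)\le Ct\sin\theta$. By Lemmas~\ref{voidLem} and~\ref{volLem}, given $K_0=K$, the expected number of other hulls that meet $tK$ is at most $Ct\sin\theta$. So $r(x_0)\ge c/\sin\theta$ with conditional probability at least $1/2$. By choosing the law of $\theta$, we can make the tail of $\operatorname{diam}W$ decay arbitrarily slowly, although all clusters are finite by Theorem~\ref{mainThm}. We have not determined the tail of $\#\mathcal C$ in such cases.

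Two restrictions remain in Theorem~\ref{mainThm}. Bounded speeds ensure that isolated grains survive until time $1$, and it would be interesting to replace them by a moment condition, as is done in the plane in~\cite{CDG}. Flatness gives the first inequality in~\eqref{wEq}, which makes small traps unlikely to meet a hull. Treating mixtures of flat and full-dimensional grains would require a substitute for this step.

\end{document}
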